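\documentclass{article}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\bA}{\bm{A}}
\newcommand{\sd}{\mathrm{sd}}

\title{A Simple Impossibility Proof for Random Assignment\\ under Partition Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider lotteries over assignments of indivisible items to agents who rank the items and may take at most one from each category. Kawase, Sumita, and Yokoi proved that efficiency and envy-freeness, both in the sense of stochastic dominance, can be incompatible in this setting with only three agents. We give a short proof of their theorem based on a new instance. In this instance, an envy-free lottery that wastes nothing must divide every item equally, and equal division can be improved by one exchange of bundles. The proof uses only the definitions, has no case analysis, and applies to any number $n\ge 3$ of agents.
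\end{abstract}

\section{Introduction}
When indivisible items such as courses or work shifts are distributed, a lottery is often the only way to treat the recipients fairly. If the agents report only rankings of the items, lotteries are usually compared by stochastic dominance (SD). This leads to two requirements. A lottery is \emph{sd-efficient} if no other lottery is at least as good for everyone and better for someone. It is \emph{sd-envy-free} if each agent finds her own share at least as good as anyone else's. The probabilistic serial mechanism meets both requirements when each agent receives one item~\cite{BM2001}, and also when agents receive several items that can be combined freely~\cite{Kojima2009}.

In many applications, however, the items cannot be combined freely. An employee, for instance, may be limited to one shift per day. Kawase, Sumita, and Yokoi~\cite{KSY2023} studied which constraints allow the two requirements to be met together. Their central result, which motivates the special cases they go on to solve, is an impossibility theorem: the requirements can conflict for three agents who share one partition matroid constraint~\cite[Theorem~5]{KSY2023}. The aim of this paper is to prove that theorem more simply.

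\subsection{Our contributions}
We prove the impossibility for every $n\ge 3$ with $n+2$ items (Theorem~\ref{thm:main}). The case $n=3$ is the theorem of Kawase et al., with the same number of items. In our instance, agents $1$ and $2$ each depart from a common ranking by transposing two adjacent items of different categories. The proof rests on two observations:
\begin{itemize}
\item one such transposition is too small a difference for two agents to receive different shares without envy, so all agents receive the same share; and
\item agents $1$ and $2$ differ from each other by two transpositions, which is enough for a mutually beneficial exchange.
\end{itemize}

For comparison, the original proof describes the candidate $3\times 5$ matrices by three real parameters and derives bounds on them. It then tests two perturbations, whose feasibility is decided through the polyhedral description of the feasible matrices, and refutes the four cases that result. For $n>3$, it gives a further instance with $2n$ items and indicates that the analysis is similar. In our proof, the only candidate is the constant matrix, and the lottery that improves on it is explicit. Thus no parameters, cases, or Birkhoff--von Neumann type theorem are needed, and larger $n$ requires no separate argument.

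\subsection{Related work}
The model and the theorem are due to Kawase et al.~\cite{KSY2023}. Like them, we first use efficiency to fix each agent's total in a category and then read off linear equations from envy-freeness. They also show that the desired lottery always exists for two agents with matroid constraints~\cite[Theorem~1]{KSY2023}, so the condition $n\ge 3$ cannot be relaxed. We do not revisit their other results.

Both of our observations have precedents in multi-type resource allocation, where preferences are defined over bundles. Wang et al.~\cite[Proposition~3]{WSG2020} prove an impossibility for partial orders by showing that sd-envy-freeness forces equal division, which is dominated. We follow the same outline. They force equal division through an agent who cannot compare any two items, whereas all rankings here must be complete and strict. Guo et al.~\cite[Example~2]{GSW2020} note that two agents who agree within each type, but disagree on which type matters more, can improve on equal division by trading bundles. Our exchange is an itemwise analogue of that trade. Guo et al.\ also prove an impossibility for two agents~\cite[Theorem~1]{GSW2020}, but it concerns dominance between distributions over bundles, which differs from the relation used here. Our proof does not rely on any of these results.

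\section{Model}
We use the model of~\cite{KSY2023} with identical constraints. An instance consists of a set $N=\{1,\dots,n\}$ of agents, a finite set $E$ of items, a strict total order $\succ_i$ on $E$ for each $i\in N$, and a family $\cF\subseteq 2^E$ of feasible bundles. The pair $(E,\cF)$ is a \emph{partition matroid with unit capacities} if $E$ is partitioned into \emph{categories} and $\cF$ consists of the sets that contain at most one item of each category.

A \emph{deterministic assignment} is a tuple $\bA=(A_1,\dots,A_n)$ of pairwise disjoint members of $\cF$. A \emph{lottery assignment} $p$ is a probability distribution over such tuples. It induces the \emph{fractional assignment} $\pi^p\in\mathbb{R}^{N\times E}$ given by $\pi^p_{ie}=\Pr_{\bA\sim p}[e\in A_i]$, whose $i$th row is denoted by $\pi^p_i$.

\subsection{Desirable properties}
A \emph{prefix} of $\succ_i$ is the set of the $k$ best items of agent $i$, for some $0\le k\le |E|$. For $x\in\mathbb{R}^E$ and $U\subseteq E$, let $x(U)=\sum_{e\in U}x_e$. We write $x\succeq_i^\sd y$ if $x(U)\ge y(U)$ for every prefix $U$ of $\succ_i$, and $x\succ_i^\sd y$ if, in addition, $x\ne y$. In particular, agent $i$ strictly gains when an entry of her row increases, or when probability moves from an item to one she prefers.

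\begin{definition}[sd-efficiency]
A lottery assignment $q$ \emph{dominates} $p$ if $\pi^q_i\succeq_i^\sd\pi^p_i$ for all $i\in N$ and $\pi^q\ne\pi^p$. We say that $p$ is \emph{sd-efficient} if no lottery assignment dominates it.
\end{definition}

\begin{definition}[sd-envy-freeness]\label{def:ef}
We say that $p$ is \emph{sd-envy-free} if $\pi^p_i\succeq_i^\sd\pi^p_j$ for all $i,j\in N$.
\end{definition}

To allow heterogeneous constraints, the definition in~\cite{KSY2023} compares, for each prefix $U$ of $\succ_i$, the expectation of $|A_i\cap U|$ with that of $\max_Y|Y\cap U|$, where $Y$ ranges over the subsets of $A_j$ that are feasible for $i$. With identical constraints, the maximum is attained at $Y=A_j$, so the two definitions coincide.

\section{Impossibility Result}
We now state and prove the theorem.

\begin{theorem}\label{thm:main}
For every $n\ge 3$, there is an instance with $n$ agents, $n+2$ items, and identical partition matroid constraints in which no lottery assignment is both sd-efficient and sd-envy-free.
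\end{theorem}

\begin{proof}
Let the categories be $C=\{a,c,o_3,\dots,o_n\}$ and $D=\{b,d\}$, each with capacity one. Note that $|C|=n$. The preferences are
\begin{align*}
&\bm{b}\succ_1 \bm{a}\succ_1 c\succ_1 d\succ_1 o_3\succ_1\dots\succ_1 o_n,\\
&a\succ_2 b\succ_2 \bm{d}\succ_2 \bm{c}\succ_2 o_3\succ_2\dots\succ_2 o_n,\\
&a\succ_i b\succ_i c\succ_i d\succ_i o_3\succ_i\dots\succ_i o_n\qquad(i=3,\dots,n),
\end{align*}
where the transposed pairs are shown in bold. Suppose that $p$ is sd-efficient and sd-envy-free, and let $\pi=\pi^p$.

\medskip
\noindent\textbf{Nothing is wasted.}
If an outcome of $p$ with positive probability left an item unassigned, some agent would hold nothing from its category, because each category has at most $n$ items. Giving her the item in that outcome would dominate $p$. Hence all items are always assigned, and so each agent always holds exactly one item of $C$. Thus every column of $\pi$ sums to $1$, and $\pi_i(C)=1$ for all $i\in N$.

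\medskip
\noindent\textbf{Every item is divided equally.}
If $U$ is a prefix of both $\succ_i$ and $\succ_j$, then $\pi_i(U)=\pi_j(U)$, because neither agent envies the other. Taking differences of consecutive prefixes gives $\pi_3=\dots=\pi_n$.

Agent $1$ shares every prefix of $\succ_3$ except $\{a\}$. Taking differences again, we see that $\pi_1$ and $\pi_3$ agree on each item outside $\{a,b\}$ and have the same total on $\{a,b\}$. Since $a\in C$ and $b\notin C$, the equation $\pi_1(C)=\pi_3(C)$ forces them to agree on $a$, and hence on $b$. So $\pi_1=\pi_3$. Agent $2$ shares every prefix of $\succ_3$ except $\{a,b,c\}$, and the same argument with $(c,d)$ in place of $(a,b)$ gives $\pi_2=\pi_3$. Therefore every entry of $\pi$ is $1/n$.

\medskip
\noindent\textbf{Equal division is dominated.}
The $n$ feasible bundles
\[
\{a,d\},\quad \{b,c\},\quad \{o_3\},\quad\dots,\quad\{o_n\}
\]
partition $E$. Dealing them to the agents by a uniformly random bijection therefore also induces $\pi$. With positive probability, agent $1$ is dealt $\{a,d\}$ and agent $2$ is dealt $\{b,c\}$. In that event, let them exchange their bundles. Agent $1$ strictly gains because $b\succ_1 a$ and $c\succ_1 d$. Agent $2$ strictly gains because $a\succ_2 b$ and $d\succ_2 c$. No one else is affected, so the resulting lottery dominates $p$, a contradiction.
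\end{proof}

The same proof covers two variants of the constraint. First, it applies word for word if $D$ is split into the two categories $\{b\}$ and $\{d\}$. For $n=3$, this is the matroid used in~\cite{KSY2023}, up to the names of the items. Second, the impossibility persists when each agent must receive \emph{exactly} one item of each category. To see this, add items $o'_3,\dots,o'_n$ to $D$, append them in this order to every ranking, and replace each bundle $\{o_k\}$ by $\{o_k,o'_k\}$. The first step of the proof is then automatic, and the other two are unchanged.

\end{document}
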